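\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\id{\mathbf{1}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Covering systems with distinct square-free moduli need both $2$ and $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba proved that a covering system with distinct square-free moduli has an even modulus. We show that the least common multiple of the moduli is in fact divisible by~$6$. More generally, the integers cannot be covered using square-free moduli coprime to~$6$, each at most twice. This is sharp, since we construct such a covering in which each modulus is used at most three times. We also show that if the moduli of a covering system are odd, square-free and distinct, except that one prime $p$ is repeated, then $p$ is used at least $p-4$ times. This answers a question of Harrington, Sun and Wong to within an additive error of~$3$.
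\end{abstract}

\maketitle

\section{Introduction}

A \emph{covering system} is a finite set of arithmetic progressions, with moduli greater than~$1$, such that every integer lies in at least one of them. Erd\H{o}s~\cite{E50} introduced these systems in 1950, and two questions about systems with distinct moduli have guided much of the work on them. The first asks whether the smallest modulus can be arbitrarily large. Building on work of Filaseta, Ford, Konyagin, Pomerance and Yu~\cite{FFKPY}, Hough~\cite{H} showed that it cannot. The second, the Erd\H{o}s--Selfridge problem, asks whether the moduli can all be odd, and is still open.

Write $L$ for the least common multiple of the moduli of a covering system with distinct moduli. If $L$ is odd, then it is divisible by~$3$, by a theorem of Hough and Nielsen~\cite{HN}, and by $9$ or~$15$, by a theorem of Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{DUS}. After partial results of Simpson and Zeilberger~\cite{SZ} and of Guo and Sun~\cite{GS}, the same five authors~\cite{SF} settled the square-free case: if $L$ is square-free, then it is even. Recently Dai, Li, Li and Yi~\cite{DLLY} strengthened all of these results by proving that an odd $L$ is divisible by~$45$. They also showed that when $L$ is square-free the smallest modulus is at most~$7$, improving the bound $118$ of Cummings, Filaseta and Trifonov~\cite{CFT}.

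Here we strengthen the conclusion of the main theorem of~\cite{SF}, and show that a square-free $L$ is a multiple of~$6$.

\begin{theorem}\label{thm:main}
Every covering system with distinct square-free moduli has at least three even moduli, and at least three moduli divisible by~$3$.
\end{theorem}

No prime $p \ge 7$ is forced to divide $L$ in this way (see Section~\ref{sec:integers}), so only the prime $5$ is left undecided. We will deduce Theorem~\ref{thm:main} from the following sharp result, in which the moduli need not be distinct. The \emph{multiplicity} of a covering system is the largest number of its progressions that share a modulus.

\begin{theorem}\label{thm:mult}
The least multiplicity of a covering system whose moduli are square-free and coprime to\/~$6$ is exactly\/~$3$.
\end{theorem}

Another way to measure how far odd square-free moduli are from covering $\Z$ was proposed by Harrington, Sun and Wong~\cite{HSW}. For an odd prime~$p$, they asked for the least number $\tau_p$ such that some covering system uses the modulus $p$ exactly $\tau_p$ times, its other moduli being odd, square-free and distinct. They proved that $\tau_7 \le 6$, and that if $\tau_p \le 2$ for even one~$p$, then a covering system with distinct odd moduli exists. The theorem of~\cite{SF} says that $\tau_p \ge 2$. We determine $\tau_p$ up to a small additive constant.

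\begin{theorem}\label{thm:tau}
We have $\tau_3 = 3$, $\tau_5 \ge 4$ and $\tau_7 \ge 5$, and for every prime $p \ge 11$,
$$p - 4 \le \tau_p \le p - 1.$$
\end{theorem}

The lower bound fails if the moduli are not required to be square-free, since $p-5$ repetitions then suffice for every $p \ge 17$ (see~\cite{HSW,B+}). Our method also gives the following restriction in the Erd\H{o}s--Selfridge problem itself. It shows that the square factor $9$ found in~\cite{DLLY} is not enough by itself.

\begin{theorem}\label{thm:nine}
Every covering system with distinct odd moduli has a modulus divisible by\/~$27$ or by the square of a prime $p \ge 5$.
\end{theorem}

As in~\cite{SF}, we will work in a box $Q = [q_1] \times \dots \times [q_n]$. A \emph{hyperplane} $H \subseteq Q$ is obtained by prescribing the coordinates in some set $F(H) \subseteq [n]$, its \emph{fixed set}. It is \emph{proper} if $F(H) \ne \emptyset$, and hyperplanes with the same fixed set are \emph{parallel}. When the $q_k$ are distinct primes, the Chinese Remainder Theorem identifies hyperplanes with progressions whose moduli divide $q_1 \cdots q_n$, and parallel hyperplanes correspond to equal moduli. Fix an arbitrary prime $p^* \ge 11$, and let
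$$P_7 := [7] \times [11] \times [13] \times \dots \times [p^*] \qquad \text{and} \qquad P_{11} := [11] \times [13] \times \dots \times [p^*],$$
where the side lengths are consecutive primes. The lower bounds in Theorems~\ref{thm:mult} and~\ref{thm:tau} come from the following statement.

\begin{theorem}\label{thm:geom}
\textup{(a)} Every cover of\/ $[5] \times P_7$ by proper hyperplanes has three parallel members.

\textup{(b)} Every cover by proper hyperplanes of one of the boxes
$$[3] \times [3] \times P_7, \qquad [3] \times [4] \times [5] \times P_{11}, \qquad [3] \times [5] \times [6] \times P_7$$
has two parallel members.
\end{theorem}

The proof is a variant of the distortion method of~\cite{DUS,SF}, which in turn grew out of~\cite{H}. That method reveals the coordinates one at a time, moves mass away from the covered points, and bounds the increase in density at each step by a fixed factor. We instead let a fibre keep a proportion $1-\alpha^2$ (or $1-\alpha^3$) of its mass when a proportion $\alpha$ of it is covered. The density may then nearly double (or triple), but only in fibres that are losing mass, and this loss almost exactly pays for the distortion. As a result the moments grow, to first order, no faster than for the uniform measure. A different way of linking the current step to later ones, by a joint convex comparison, appears in~\cite{DLLY}. Our proof needs no computer search or linear programming. Apart from a few small calculations, its numerical part is the recursion in Tables~\ref{tab:large} and~\ref{tab:small}.

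We define the sieve in Section~\ref{sec:sieve}, and bound the growth of the moments in Section~\ref{sec:general}. Section~\ref{sec:construction} contains the construction for Theorem~\ref{thm:mult}. In Section~\ref{sec:proofs} we prove Theorem~\ref{thm:geom} and the results about the integers.

\section{Definition of the sieve}\label{sec:sieve}

Let $\cA$ be a collection of proper hyperplanes in $Q = [q_1] \times \dots \times [q_n]$, and write $Q_k = [q_1] \times \dots \times [q_k]$. We regard a hyperplane with fixed set inside $[k]$ as a subset of~$Q_k$, and write $R_k$ for the set of points of $Q_k$ that lie in no such member of~$\cA$. We want to show that $R_n$ is non-empty.

The first $a$ coordinates will be treated by hand, where $a \in \{1,2\}$ in our applications. Fix a non-negative integer $s(I)$ for each $I \subseteq [a]$. For $k \ge a$, call a family of hyperplanes in $Q_k$ \emph{admissible} if, for every $F \subseteq [k]$, at most $s(F \cap [a])$ of its members have fixed set~$F$. Here we allow repeated members, and we allow $F = \emptyset$. We assume throughout that $\cA$ is admissible. Except in the proof of Theorem~\ref{thm:nine}, the function $s$ will be the constant $1$ or~$2$.

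A \emph{load} on $Q_k$ is the sum of the indicator functions of the members of an admissible family.

\subsection{The measures $\mu_k$}

We begin with a probability measure $\mu_a$ supported on~$R_a$, and choose an exponent $r_k \in \{2,3\}$ for each $a < k \le n$. For $x \in Q_{k-1}$, let $\alpha_k(x)$ be the proportion of $y \in [q_k]$ such that $(x,y)$ lies in some $H \in \cA$ with $\max F(H) = k$. Given $\mu_{k-1}$, supported on $R_{k-1}$, define
\begin{equation}\label{def:mu}
\mu_k(x,y) := \frac{1 + \alpha_k(x) + \dots + \alpha_k(x)^{r_k - 1}}{q_k} \cdot \mu_{k-1}(x) \qquad \text{if } (x,y) \in R_k,
\end{equation}
and $\mu_k(x,y) := 0$ otherwise. We do not normalize these measures. The quantities we follow are the total mass and the moments of the worst load,
$$m_k := \mu_k(Q_k) \qquad \text{and} \qquad M_k^{(t)} := \max\bigg\{ \sum_{x \in Q_k} N(x)^t \mu_k(x) : N \text{ is a load on } Q_k \bigg\}$$
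for $t \in \{2,3\}$. Since $\mu_n$ is supported on $R_n$, it is enough to prove that $m_n > 0$.

\begin{lemma}\label{lem:mass}
If $a < k \le n$ and $r = r_k$, then $m_k \ge m_{k-1} - q_k^{-r} M_{k-1}^{(r)}$.
\end{lemma}

\begin{proof}
The fibre above a point $x \in R_{k-1}$ has $(1 - \alpha_k(x)) q_k$ points in~$R_k$, so by~\eqref{def:mu} its mass is $(1 - \alpha_k(x)^r) \mu_{k-1}(x)$. The projections to $Q_{k-1}$ of the hyperplanes $H \in \cA$ with $\max F(H) = k$ form an admissible family. Each such $H$ meets a fibre in at most one point, so the corresponding load $N$ satisfies $\alpha_k(x) \le N(x)/q_k$. Now sum over~$x$.
\end{proof}

\section{A general theorem}\label{sec:general}

Our main technical result bounds the effect of one step of the sieve on the moments. For comparison, extending a measure uniformly to a new coordinate of length $q$ can multiply $M^{(2)}$ by $1 + 3/q$ and $M^{(3)}$ by $1 + 7/q$.

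\begin{theorem}\label{thm:general}
Let $a < k \le n$ and $q = q_k$. If\/ $r_k = 2$ and $q \ge 4$, then
$$M_k^{(2)} \le \Big( 1 + \frac{3}{2q} \Big)^2 M_{k-1}^{(2)} \qquad \text{and} \qquad M_k^{(3)} \le \Big( 1 + \frac{7}{2q} \Big)^2 M_{k-1}^{(3)}.$$
If\/ $r_k = 3$ and $q \ge 50$, then
$$M_k^{(3)} \le \Big( 1 + \frac{119}{16q} + \frac{49}{q^2} \Big) M_{k-1}^{(3)}.$$
\end{theorem}

The theorem rests on two elementary inequalities. In both, the point is that the right-hand side does not depend on~$\alpha$.

\begin{lemma}\label{lem:square}
Let $q \ge 4$ and $t \in \{2,3\}$, and set $\sigma = (2^t - 1)/(2q)$. If\/ $0 \le \alpha \le 1 - 1/q$ and $A,B \ge 0$, then
$$(1 - \alpha^2) A^t + \frac{1 + \alpha}{q} \big( (A+B)^t - A^t \big) \le (1 + \sigma) \bigg( \Big( 1 - \frac{1}{2q} \Big) A^t + \frac{2^{t-1}}{q} B^t \bigg).$$
The coefficients of $A^t$ and $B^t$ on the right add up to $(1+\sigma)^2$.
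\end{lemma}

\begin{proof}
Put $\beta = \alpha - \sigma$ and $h = B - A$, and let
\begin{equation}\label{def:DE}
D := (A+B)^t - 2^t A^t \qquad \text{and} \qquad E := 2^{t-1}(A^t + B^t) - (A+B)^t.
\end{equation}
The left-hand side equals $\big( (1+\sigma)^2 - \beta^2 \big) A^t + (1 + \sigma + \beta) D/q$, and the right-hand side equals $(1+\sigma)^2 A^t + (1+\sigma)(D+E)/q$. We must therefore show that
\begin{equation}\label{eq:goal}
q \beta^2 A^t - \beta D + (1+\sigma) E \ge 0.
\end{equation}

If $t = 2$, then $D = 4Ah + h^2$ and $E = h^2$, so the expression in~\eqref{eq:goal} is
$$q (\beta A)^2 - 4 (\beta A) h + (1 + \sigma - \beta) h^2.$$
This quadratic form is non-negative, because $q(1 + \sigma - \beta) = q(1 - \alpha) + 3 \ge 4$.

If $t = 3$, then by homogeneity and continuity we may take $A = 1$. Now
\begin{equation}\label{eq:factor}
D = gh \qquad \text{and} \qquad E = 3(B+1)h^2, \qquad \text{where} \quad g := B^2 + 4B + 7.
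\end{equation}
Viewing~\eqref{eq:goal} as a quadratic form in $\beta$ and~$h$, we see that it holds if $g^2 \le 6(2q+7)(B+1)$. This includes the case $B \le 1$, in which $g \le 12$ and $g \le 7(B+1)$. In the remaining case $h > 0$, and
$$\frac{\beta}{1+\sigma} \le \frac{1-\sigma}{1+\sigma} = 1 - \frac{14}{2q+7} < 1 - \frac{84(B+1)}{g^2} \le \frac{3(B^2-1)}{g}.$$
The last inequality rearranges to $B^4 + 2B^3 - 6B^2 + 8B + 7 \ge 0$, which holds since $2B^3 + 8B \ge 8B^2$. Thus $\beta D \le (1+\sigma)E$, and~\eqref{eq:goal} follows.
\end{proof}

\begin{lemma}\label{lem:cube}
Let $q \ge 50$, and set $\lambda = 17/16 + 14/q$. If\/ $0 \le \alpha \le 1$ and $A,B \ge 0$, then
$$(1 - \alpha^3) A^3 + \frac{1 + \alpha + \alpha^2}{q} \big( (A+B)^3 - A^3 \big) \le \Big( 1 + \frac{51}{16q} - \frac{7}{q^2} \Big) A^3 + \frac{4\lambda}{q} B^3.$$
The coefficients of $A^3$ and $B^3$ on the right add up to $1 + 119/(16q) + 49/q^2$.
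\end{lemma}

\begin{proof}
We may again take $A = 1$. Put $w = B + 1$ and $z = (w^3 - 1)/q$, so that the left-hand side is $\Lambda := 1 - \alpha^3 + (1 + \alpha + \alpha^2) z$. Let $D$, $E$ and $g$ be as in~\eqref{def:DE} and~\eqref{eq:factor}, with $t = 3$.

Suppose first that $z \le 1$. Since $\alpha + \alpha^2 - 2\alpha^{3/2} = (\sqrt\alpha - \alpha)^2 \le 1/16$ and $2\alpha^{3/2} z \le \alpha^3 + z^2$, and since $qz = 7 + D$, we have
$$\Lambda \le 1 + \frac{17z}{16} + z^2 = 1 + \frac{119}{16q} + \frac{49}{q^2} + \frac{\lambda D}{q} + \frac{D^2}{q^2}.$$
The right-hand side in the lemma is the same expression with $\lambda E/q$ in place of $D^2/q^2$. By~\eqref{eq:factor}, it is therefore enough to check that
$$\frac{g^2}{w} = \frac{(w^2 + 2w + 4)^2}{w} \le 3\lambda q = \frac{51q}{16} + 42.$$
For $1 \le w \le 4$ the convex function $g^2/w$ is at most~$196$, which suffices as $q \ge 50$. For $w \ge 4$ we have $g \le 7w^2/4$, so $g^2/w \le 49w^3/16 \le 49(q+1)/16$, which also suffices.

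Suppose now that $z \ge 1$. Then $3z - \Lambda \ge (1-\alpha)^2(1+\alpha) \ge 0$. Set $\xi = \sqrt{3/q} < 1/4$. By convexity $(1+B)^3 \le \xi^{-2} + (1-\xi)^{-2} B^3$, and so
$$\Lambda \le 3z \le 1 + \frac{3B^3}{q(1-\xi)^2}.$$
The function $3(1-\xi)^{-2} - 56\xi^2/3$ has derivative at least $6 - 20\xi > 0$ on $[0,1/4]$, and takes the value $25/6 < 17/4$ at $\xi = 1/4$. Hence $3(1-\xi)^{-2} \le 17/4 + 56/q = 4\lambda$. Since $51/(16q) \ge 7/q^2$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $r = r_k$, let $t$ be the order of the moment in question, and let $N$ be a load on~$Q_k$. Sorting its hyperplanes by their $k$th coordinate gives
$$N(x,y) = A(x) + B_y(x),$$
where $A$ counts those that leave this coordinate free and $B_y$ counts those that fix it to be~$y$. Both $A$ and $B := \sum_y B_y$ are loads on $Q_{k-1}$.

Fix $x \in R_{k-1}$ with $\alpha := \alpha_k(x) < 1$, and note that then $\alpha \le 1 - 1/q$. The function $b \mapsto (A(x) + b)^t - A(x)^t$ is convex and vanishes at~$0$, so it is superadditive for $b \ge 0$. (Convexity is used in the same way in~\cite{DLLY}.) Therefore
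$$\sum_{y \,:\, (x,y) \in R_k} N(x,y)^t \le (1-\alpha) q A(x)^t + \big( A(x) + B(x) \big)^t - A(x)^t.$$
Multiplying by the weight in~\eqref{def:mu}, and applying Lemma~\ref{lem:square} if $r = 2$ and Lemma~\ref{lem:cube} if $r = 3$, we obtain
$$\sum_{y \in [q]} N(x,y)^t \mu_k(x,y) \le \big( c A(x)^t + c' B(x)^t \big) \mu_{k-1}(x),$$
where $c, c' \ge 0$ are the two coefficients in the lemma. This also holds for every other $x \in Q_{k-1}$, since the left-hand side is then zero. Summing over $x$ gives $M_k^{(t)} \le (c + c') M_{k-1}^{(t)}$.
\end{proof}

\section{A covering system of multiplicity three}\label{sec:construction}

Before applying the sieve, we prove the upper bound in Theorem~\ref{thm:mult}.

\begin{prop}\label{prop:three}
There is a covering system of multiplicity\/~$3$ whose moduli are square-free and have all their prime factors between\/ $5$ and\/~$59$.
\end{prop}

\begin{proof}
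Write $x_p \in [p]$ for the residue of an integer modulo~$p$, and call the pair $(x_5,x_7)$ its \emph{cell}. Using each of the moduli $5$, $7$ and $35$ three times, we cover all cells except
$$(1,1), \quad (1,2), \quad (1,3), \quad (1,4) \quad \text{and} \quad (2,1).$$
We call the first four of these \emph{the row}, and we call $(1,1)$ and $(2,1)$ \emph{the column}.

For $m > 1$ coprime to~$210$, the \emph{kit} of $m$ consists of three copies of each of the moduli $m$, $5m$, $7m$ and $35m$. We must use each kit at most once. Given a list of residue classes modulo~$m$, we always use the modulus $m$ to cover the first three everywhere, and $5m$ to cover the next three over the row. The rest of the kit can be used to achieve any one of the following:
\begin{itemize}
\item[(I)] twelve classes are covered over one chosen cell of the row;
\item[(II)] nine classes are covered over both $(1,3)$ and $(1,4)$, by using $7m$ for one cell and $35m$ for the other;
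\item[(III)] nine classes are covered over the column, by using $35m$ for the middle three over $(2,1)$, and $7m$ for the last three.
\end{itemize}
When $m$ is a prime~$p$, the list will always be $x_p = p, p-1, p-2, \dots$. Thus, once the kit of $p$ has been used, every uncovered integer in the row has $x_p \le p-6$.

We first use seven kits as follows. The entries on the right describe the integers that are still uncovered.
\begin{center}\small
\begin{tabular}{llll}
\hline
kit & use & list & outcome \\ \hline
$11$ & III & & $x_{11} \le 2$ in the column \\
$17$ & III & & $x_{17} \le 8$ in the column \\
$13$ & I, at $(1,2)$ & & $x_{13} = 1$ in $(1,2)$; $x_{13} \le 10$ in $(2,1)$ \\
$11 \cdot 13$ & III & $x_{11} = 1$, $x_{13} = 2,\dots,10$ & $x_{11} = 1$ implies $x_{13} = 1$ \\
$13 \cdot 17$ & I, at $(1,2)$ & $x_{13} = 1$, $x_{17} = 11,\dots,1$ & none in $(1,2)$; in the row, \\
 & & & \quad $x_{13} = 1$ implies $x_{17} \le 5$ \\
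$11 \cdot 13 \cdot 17$ & III & $x_{11} = x_{13} = 1$, $x_{17} = 1,\dots,8$ & none has $x_{11} = 1$ \\
$11 \cdot 17$ & III & $x_{11} = 2$, $x_{17} = 1,\dots,8$ & none in the column; in the row, \\
 & & & \quad $x_{11} = 2$ implies $x_{17} \ge 7$ \\ \hline
\end{tabular}
\end{center}
What remains lies in the cells $(1,3)$ and $(1,4)$, and has either $x_{11} \in \{3,4,5\}$, or $x_{11} = 2$ and $7 \le x_{17} \le 11$.

By a \emph{region} we mean the intersection of one or both of these two cells with a residue class modulo~$e$, where $e \in \{11, \, 11 \cdot 17, \, 11 \cdot 23\}$. Its \emph{capacity} $c$ is the number of divisors of~$e$, multiplied by $12$ for one cell and by $9$ for both. If $m$ is coprime to~$e$, then by (I) or (II) the kits of the numbers $md$ with $d \mid e$ can cover any $c$ classes modulo $m$ over the region. Taking $m$ to be a new prime $p$ leaves $p - c$ values of~$x_p$. We deal with these using smaller \emph{helper} primes~$h$, whose own kits have already been used. Only $h-6$ values of $x_h$ survive in the row, so taking $m = ph$ disposes of $\lfloor c/(h-6) \rfloor$ further values of~$x_p$. This number is shown in brackets below.
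\begin{center}\small
\begin{tabular}{llcccl}
\hline
cells & class modulo $e$ & $c$ & $p$ & values left & helpers \\ \hline
both & $x_{11} = 3$ & $18$ & $19$ & $1$ & $13\,(2)$ \\
both & $x_{11} = 4$ & $18$ & $23$ & $5$ & $13\,(2)$, $17\,(1)$, $19\,(1)$ \\
$(1,3)$ & $x_{11} = 5$ & $24$ & $29$ & $5$ & $13\,(3)$, $17\,(2)$ \\
$(1,4)$ & $x_{11} = 5$ & $24$ & $31$ & $7$ & $13\,(3)$, $17\,(2)$, $19\,(1)$, $23\,(1)$ \\
both & $x_{11} = 2$, $x_{17} = 7$ & $36$ & $37$ & $1$ & $13\,(5)$ \\
both & $x_{11} = 2$, $x_{17} = 8$ & $36$ & $41$ & $5$ & $13\,(5)$ \\
both & $x_{11} = 2$, $x_{17} = 9$ & $36$ & $43$ & $7$ & $13\,(5)$, $19\,(2)$ \\
both & $x_{11} = 2$, $x_{17} = 10$ & $36$ & $47$ & $11$ & $13\,(5)$, $19\,(2)$, $23\,(2)$, $29\,(1)$, $31\,(1)$ \\
$(1,3)$ & $x_{11} = 4$, $x_{23} = j$ & $48$ & $53$ & $5$ & $13\,(6)$ \\
$(1,4)$ & $x_{11} = 4$, $x_{23} = j$ & $48$ & $59$ & $11$ & $13\,(6)$, $17\,(4)$, $19\,(3)$ \\ \hline
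\end{tabular}
\end{center}
Each line covers its region, except that the second leaves one value $j$ of~$x_{23}$, which is covered by the last two lines. This leaves only the integers with $x_{11} = 2$, $x_{17} = 11$ and $x_{19} \le 13$ in the two cells. By~(II), the kits of $17 \cdot 19$ and $11 \cdot 17 \cdot 19$ cover them.

These last two kits were not used earlier. Every kit in a line of the second table has that line's $p$ as its largest prime factor, and no helper divides the corresponding~$e$. Hence no kit is used twice.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We will run the sieve with $r_k = 2$ when $q_k < 50$, and with $r_k = 3$ otherwise. To account for all the primes from $p$ onwards at once, we look for non-negative numbers $u_p$ and~$v_p$, indexed by the primes $p \ge 7$, such that
\begin{equation}\label{eq:large}
u_p = 0 \qquad \text{and} \qquad v_p \ge \frac{1}{p^3} + \Big( 1 + \frac{119}{16p} + \frac{49}{p^2} \Big) v_{p'} \qquad \text{if } p > 50,
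\end{equation}
and
\begin{equation}\label{eq:small}
u_p \ge \frac{1}{p^2} + \Big( 1 + \frac{3}{2p} \Big)^2 u_{p'} \qquad \text{and} \qquad v_p \ge \Big( 1 + \frac{7}{2p} \Big)^2 v_{p'} \qquad \text{if } p < 50,
\end{equation}
where $p'$ denotes the next prime after~$p$.

\begin{lemma}\label{lem:criterion}
Suppose that \eqref{eq:large} and~\eqref{eq:small} hold, and that $q_{k+1},\dots,q_n$ are consecutive primes beginning with $p \ge 7$, for some $k \ge a$. If\/ $m_k > u_p M_k^{(2)} + v_p M_k^{(3)}$, then $\cA$ does not cover\/~$Q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mass} and Theorem~\ref{thm:general},
$$m_{k+1} - u_{p'} M_{k+1}^{(2)} - v_{p'} M_{k+1}^{(3)} \ge m_k - u_p M_k^{(2)} - v_p M_k^{(3)} > 0.$$
Repeating this for each remaining coordinate gives $m_n > 0$.
\end{proof}

We construct the numbers $u_p$ and $v_p$ starting with the large primes, and then choose the measure~$\mu_a$.

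\subsection{The primes greater than $200$}

Let $p_j$ be the $j$th prime, so that $p_{46} = 199$ and $p_{47} = 211$. We will use the bound
\begin{equation}\label{eq:primes}
p_j \ge 6j - 83 \qquad \text{for all } j \ge 47.
\end{equation}
For $j < 110$ this can be read off the list of primes below~$600$ (equality holds at $p_{61} = 283$). For $j \ge 110$ it follows from Dusart's theorem~\cite{D} that $p_j \ge j(\log j + \log\log j - 1)$ for all $j \ge 2$. Indeed, this function of $j$ exceeds $577$ at $j = 110$, and has derivative greater than $6$ from there on.

For $p = p_j$ with $j \ge 47$, write $x = 6j - 83 \ge 199$, and set $u_p := 0$ and $v_p := 0.237/x^2$. By~\eqref{eq:primes} it is enough to verify~\eqref{eq:large} with $p$ replaced by $x$ in the coefficients. This amounts to the inequality
$$0.237 \Big( \frac{73}{16} - \frac{13}{x} \Big) \ge \Big( 1 + \frac{6}{x} \Big)^2,$$
in which the left-hand side is at least $1.065$ and the right-hand side is at most $1.062$. Note that $v_{211} < 6 \cdot 10^{-6}$.

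\subsection{The primes between $7$ and $200$}

The remaining values are listed in Tables~\ref{tab:large} and~\ref{tab:small}. Each entry is obtained from the one for the next prime by evaluating the right-hand side of~\eqref{eq:large} or~\eqref{eq:small} and rounding up, starting from the bound $6 \cdot 10^{-6}$ for~$v_{211}$.

\begin{table}[ht]\small
\begin{tabular}{c|cccccccc}
\hline
$p$ & 199 & 197 & 193 & 191 & 181 & 179 & 173 & 167 \\
$10^6 v_p$ & 6.359 & 6.738 & 7.146 & 7.578 & 8.070 & 8.593 & 9.170 & 9.810 \\ \hline
$p$ & 163 & 157 & 151 & 149 & 139 & 137 & 131 & 127 \\
$10^6 v_p$ & 10.51 & 11.29 & 12.17 & 13.11 & 14.22 & 15.42 & 16.79 & 18.32 \\ \hline
$p$ & 113 & 109 & 107 & 103 & 101 & 97 & 89 & 83 \\
$10^6 v_p$ & 20.29 & 22.54 & 25.02 & 27.86 & 31.02 & 34.66 & 39.19 & 44.73 \\ \hline
$p$ & 79 & 73 & 71 & 67 & 61 & 59 & 53 & \\
$10^6 v_p$ & 51.33 & 59.61 & 69.23 & 81.00 & 96.35 & 114.8 & 139.7 & \\ \hline
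\end{tabular}
\medskip
\caption{A solution of~\eqref{eq:large}.}\label{tab:large}
\end{table}

\begin{table}[ht]\small
\begin{tabular}{c|cccccc}
\hline
$p$ & 47 & 43 & 41 & 37 & 31 & 29 \\
$10^6 u_p$ & 452.7 & 1026 & 1698 & 2569 & 3865 & 5465 \\
$10^6 v_p$ & 161.3 & 188.7 & 222.3 & 266.4 & 330.0 & 414.5 \\ \hline
$p$ & 23 & 19 & 17 & 13 & 11 & 7 \\
$10^6 u_p$ & 8092 & 12191 & 17898 & 28184 & 44660 & 86259 \\
$10^6 v_p$ & 550.3 & 771.8 & 1123 & 1810 & 3146 & 7079 \\ \hline
\end{tabular}
\medskip
\caption{A solution of~\eqref{eq:small}.}\label{tab:small}
\end{table}

Lemma~\ref{lem:criterion} now takes the following explicit form.

\begin{corollary}\label{cor:criterion}
Let $k \ge a$. Then $\cA$ does not cover $Q$ in either of the following cases:
\begin{itemize}
\item[(i)] $Q = Q_k \times P_7$ and\/ $0.0863\, M_k^{(2)} + 0.00708\, M_k^{(3)} < m_k$;
\item[(ii)] $Q = Q_k \times P_{11}$ and\/ $0.0447\, M_k^{(2)} + 0.00315\, M_k^{(3)} < m_k$.
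\end{itemize}
\end{corollary}

\subsection{Constructing the measure $\mu_a$}

It remains to find a starting measure with small moments for each of our boxes.

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
For part~(a), suppose that no three members of $\cA$ are parallel, and take $a = 1$ and $s \equiv 2$. Let $\mu_1$ be uniform on three points of $R_1 \subseteq [5]$. A load on $[5]$ is at most $2$ plus the indicator functions of two points, and by convexity its moments are largest when these points coincide. Hence $M_1^{(t)} \le (4^t + 2 \cdot 2^t)/3$, that is, $M_1^{(2)} \le 8$ and $M_1^{(3)} \le 80/3$. Since
\begin{equation}\label{eq:final}
0.0863 \cdot 8 + 0.00708 \cdot 80/3 < 0.88,
\end{equation}
Corollary~\ref{cor:criterion}(i) shows that $\cA$ is not a cover.

For part~(b), suppose that no two members of $\cA$ are parallel, and take $a = 2$ and $s \equiv 1$. In the three cases we have $Q_2 = [3] \times [\ell + 1]$ with $\ell = 2$, $3$ and $4$ respectively. The set $R_2$ contains a $2 \times \ell$ rectangle with one point removed, which we call~$T$. On~$T$, each load is bounded by a function
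$$N = 1 + \id_X + \id_Y + \id_{\{z\}},$$
where $X$ is one of the two rows, $Y$ is one of the $\ell$ columns and $z$ is a point. For any such $N$ we have
$$N^t \le 1 + (2^t - 1)(\id_X + \id_Y) + (3^t - 2^{t+1} + 1) \id_{X \cap Y} + (4^t - 3^t) \id_{\{z\}}.$$
So if $\mu_2$ is uniform on~$T$, then
$$M_2^{(t)} \le 1 + \frac{(2^t - 1)(\ell + 2) + (2^t - 1)^2}{2\ell - 1}.$$
For $\ell = 2$ these bounds are $8$ and $80/3$, and we are done by~\eqref{eq:final}. For $\ell = 3$ they are $29/5$ and $89/5$. By Lemma~\ref{lem:mass} and Theorem~\ref{thm:general}, one step of the sieve with $q_3 = 5$ then gives
$$m_3 \ge 0.768, \qquad M_3^{(2)} \le 9.81 \qquad \text{and} \qquad M_3^{(3)} \le 51.5.$$
As $0.0447 \cdot 9.81 + 0.00315 \cdot 51.5 < 0.61$, Corollary~\ref{cor:criterion}(ii) applies.

For $\ell = 4$ we need a non-uniform measure. Arrange $T$ so that the missing point is at the top right, and let
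$$\mu_2 := \frac{1}{182} \begin{pmatrix} 28 & 28 & 28 & 0 \\ 23 & 23 & 23 & 29 \end{pmatrix}.$$
Up to symmetry there are four choices of $X$ and~$Y$. In each sum below, the first term is the contribution of $1 + \id_X + \id_Y$ and the second is the largest increase that the point $z$ can cause.
\begin{center}\small
\begin{tabular}{llcc}
\hline
$X$ & $Y$ & $182 \sum N^2 \mu_2$ & $182 \sum N^3 \mu_2$ \\ \hline
top & first & $643 + 196$ & $1463 + 1036$ \\
top & last & $521 + 145$ & $973 + 551$ \\
bottom & first & $675 + 161$ & $1501 + 851$ \\
bottom & last & $621 + 203$ & $1419 + 1073$ \\ \hline
\end{tabular}
\end{center}
Thus $M_2^{(2)} \le 839/182$ and $M_2^{(3)} \le 2499/182$. One step with $q_3 = 6$ gives
$$m_3 \ge 0.8719, \qquad M_3^{(2)} \le 7.203 \qquad \text{and} \qquad M_3^{(3)} \le 34.43.$$
Since $0.0863 \cdot 7.203 + 0.00708 \cdot 34.43 < 0.866$, Corollary~\ref{cor:criterion}(i) completes the proof.
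\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nine}]
Suppose that the moduli are distinct divisors of $9 \cdot 5 \cdot 7 \cdots p^*$. Writing residues modulo $9$ in base~$3$, with the units digit first, turns the progressions into non-parallel hyperplanes in $[3] \times [3] \times [5] \times P_7$, none of which fixes the second coordinate without fixing the first. We may thus take $a = 2$, with $s(\{2\}) = 0$ and $s(I) = 1$ otherwise.

Let $\mu_2$ be uniform on five points of~$R_2$. A load $N$ on $Q_2$ is at most $1 + \id_X + \id_{\{z\}}$ for some row $X$ and point~$z$, so $N^t \le 1 + (2^t - 1)\id_X + (3^t - 2^t)\id_{\{z\}}$. Hence $M_2^{(2)} \le 19/5$ and $M_2^{(3)} \le 9$. One step with $q_3 = 5$ gives $m_3 \ge 0.848$, $M_3^{(2)} \le 6.43$ and $M_3^{(3)} \le 26.1$. Since $0.0863 \cdot 6.43 + 0.00708 \cdot 26.1 < 0.75$, the progressions do not cover~$\Z$, by Corollary~\ref{cor:criterion}(i).
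\end{proof}

\subsection{From boxes to the integers}\label{sec:integers}

We will use two standard operations on a covering system with square-free moduli. Let $p$ be a prime. If the class $c + p\Z$ is not a member of the system, then we can \emph{restrict} to it by substituting $c + px$ for~$x$. Each progression that misses this class disappears, and each remaining modulus $d$ becomes $d/\gcd(d,p) > 1$.

In the other direction, suppose that the system has multiplicity at most $2$ and that $p$ divides no modulus. We can then \emph{lift} it: we replace one progression of each repeated modulus by its intersection with~$p\Z$, and add the $p-1$ non-zero classes modulo~$p$. The result is a covering system with square-free moduli in which only $p$ can be repeated.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
The multiplicity is at least $3$ by Theorem~\ref{thm:geom}(a) and the Chinese Remainder Theorem, and Proposition~\ref{prop:three} shows that $3$ is attained.
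\end{proof}

\begin{corollary}\label{cor:one}
If the moduli of a covering system are odd and square-free, then they cannot be made distinct by deleting at most one progression.
\end{corollary}

\begin{proof}
Suppose that they can. For each $d > 1$ coprime to~$6$, consider the progressions with modulus $d$ or~$3d$. If there are at most two for every~$d$, we restrict to any class modulo $3$ that is not in the system. Otherwise there are three for exactly one value of~$d$, at least one of these has modulus~$3d$, and the modulus $3$ is used at most once. We may then restrict to a class modulo $3$ that is not in the system and misses that progression. In both cases we obtain a covering system of multiplicity at most $2$ with square-free moduli coprime to~$6$, contrary to Theorem~\ref{thm:mult}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If at most two moduli are even, then one of the two classes modulo $2$ is not in the system and meets at most one progression with an even modulus. Restricting to it contradicts Corollary~\ref{cor:one}.

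If at most two moduli are divisible by~$3$, then some class modulo $3$ misses the corresponding progressions. Restricting to it gives a covering system with distinct square-free moduli coprime to~$3$. Restricting further to a class modulo $2$ that is not in this system, we contradict Theorem~\ref{thm:mult}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
Clearly $\tau_3 \le 3$, and $\tau_3 \ge 3$ by Corollary~\ref{cor:one}. Set $\ell = 2$ if $p = 5$, $\ell = 3$ if $p = 7$ and $\ell = 5$ if $p \ge 11$, and suppose that $\tau_p \le p - \ell$. We can then choose $\ell + 1$ classes modulo~$p$, at most one of which is a member of the system. Pass to the corresponding box, and keep only these $\ell + 1$ values of the coordinate belonging to~$p$. After reordering the coordinates, and adding unused ones, we obtain a cover of one of the boxes in Theorem~\ref{thm:geom}(b) by non-parallel proper hyperplanes. This contradiction proves the lower bounds.

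For the upper bound, use each of the moduli $3$, $5$ and $15$ twice to cover all but one class modulo~$15$. Cover this class by seven progressions, using each of $7$, $21$, $35$ and $105$ at most twice. Lifting this system with a prime $p \ge 11$ gives $\tau_p \le p - 1$.
\end{proof}

Lifting the last system with $p = 2$ gives the classical covering system whose moduli are distinct divisors of~$210$. Similarly, we can take the system of~\cite{HSW} that uses the modulus $7$ six times, restrict it to the seventh class, and lift it with $p = 2$. This gives a covering system with distinct square-free moduli coprime to~$7$. So, by Theorem~\ref{thm:main}, the greatest common divisor of the numbers~$L$, taken over all covering systems with distinct square-free moduli, is either $6$ or~$30$. We expect that it is~$30$, and that $\tau_p = p - 1$ for all $p \ge 7$. Our estimates are not strong enough to prove either statement, or to settle the Erd\H{o}s--Selfridge problem for cube-free moduli.

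\end{document}
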